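\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\m}{\,|\,}
\newcommand{\s}{\,{:}\,}
\newcommand{\bu}{^\bullet}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\OO}{\mathrm{OO}}
\newcommand{\Ss}{\mathrm{SS}}

\begin{document}

\title{On a plane sextic with aspherical complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complement of the irreducible sextic of torus type with the
singularities $(\bA_8\oplus3\bA_2)\oplus\bA_4\oplus\bA_1$ is aspherical. Hence
its fundamental group is torsion free and is not the modular group, which
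answers a question of Degtyarev. The kernel of the epimorphism onto the modular
group is finitely generated and perfect, but not finitely presented.
\end{abstract}

\maketitle

\section{Introduction}

A plane sextic $D\subset\PP^2$ is of \emph{torus type} if it has an equation
$f_2^3+f_3^2=0$ with $\deg f_k=k$. The group $\pi_1:=\pi_1(\PP^2\setminus D)$ of
an irreducible sextic of torus type maps onto the modular group
$\Gamma:=\Z_2*\Z_3$. This map is an isomorphism for a generic
curve~\cite{Zariski} and for most of its degenerations,
see~\cite{AD,Degt,OP}.

Among the sextics considered by Degtyarev in~\cite{Degt} is the maximizing curve
of torus type with the set of singularities
\begin{equation}\label{eq.sing}
(\bA_8\oplus3\bA_2)\oplus\bA_4\oplus\bA_1.
\end{equation}
It is unique up to projective transformation. By \cite[Theorem 1.2]{Degt}, its
group is
\begin{multline}\label{eq.group}
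\pi_1=\bigl\langle a,b,c\bigm|(ac)^4a=c(ac)^4,\ bc=cb,\ aba=bab,\\
cab^{-1}cac(ca)^{-2}b=(ac)^2b^{-1}acba\bigr\rangle,
\end{multline}
where we write $a,b,c$ for $\alpha_2,\alpha_3,\alpha_4$. Unlike the other groups
in that theorem, this one was not identified. It has the same Alexander module
as~$\Gamma$ and the same quotients by $a^2$, $a^3$, and~$a^4$. Whether it is
isomorphic to~$\Gamma$ is left open both in~\cite{Degt} and in the subsequent
classification of irreducible sextics by Akyol and Degtyarev~\cite{AD}.

\subsection{Principal results}
We show that the two groups are distinct and determine the homotopy type of the
complement.

\begin{theorem}\label{th.main}
Let $D$ be the sextic of torus type with the singularities~\eqref{eq.sing}. Then
$\PP^2\setminus D$ is aspherical, and so is the standard $2$-complex of the
presentation~\eqref{eq.group}. Thus, $\pi_1$ is a torsion free group of
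cohomological dimension~$2$ and Euler characteristic~$2$. In particular, it is
neither isomorphic nor commensurable to~$\Gamma$.
\end{theorem}

The extra relation $c=b$ turns~\eqref{eq.group} into
$\Gamma=\langle a,b\mid aba=bab,\ (aba)^2=1\rangle$. The next theorem explains
why solvable quotients, and hence the Alexander module, cannot tell the two
groups apart.

\begin{theorem}\label{th.kernel}
The kernel $K$ of the epimorphism $\pi_1\to\Gamma$ is finitely generated and
perfect, and it is not finitely presented.
\end{theorem}

Finitely generated, infinitely presented kernels of this kind were found by
Kapovich~\cite{Kapovich} for singular fibrations of compact aspherical surfaces.
We do not know whether $K$ has a nontrivial finite quotient or whether $\pi_1$ is
residually finite.

\subsection{Idea of the proof}
We take the presentation~\eqref{eq.group} from~\cite{Degt}; nothing else below
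relies on a computer. We rewrite it as a presentation relative to an extension
of the local group of the point~$\bA_8$ and show that there are no reduced
spherical diagrams over it. This method is due to Howie~\cite{Howie} and
Bogley--Pride~\cite{BP}. Our use of an extra generator to obtain triangular
relators is similar to that of Brady--McCammond~\cite{BM}.

The faces of a diagram are assembled into rhombi and hexagons. With the natural
Euclidean angles, some vertices have positive curvature, so that Gersten's
weight test~\cite{Gersten} fails. We therefore use the method of curvature
distribution, developed by Edjvet and others, see \cite[\S3.3]{BEW}. The new
ingredients are the presentation~\eqref{eq.triangles}, \eqref{eq.H} and the
distribution rules of~\S\ref{s.rules}.

\subsection{Contents of the paper}
In~\S\ref{S.prelim}, we introduce the relative presentation and the diagrams.
The curvature is distributed in~\S\ref{S.curvature}. In~\S\ref{S.proofs}, we check
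that no positive curvature remains at the regular vertices and prove
Theorems~\ref{th.main} and~\ref{th.kernel}.

\section{Preliminaries}\label{S.prelim}

\subsection{The relative presentation}\label{s.presentation}
Let
\[
\Lambda:=\langle a,c\mid(ac)^4a=c(ac)^4\rangle,\qquad
\tilde\Lambda:=\langle\rho,\sigma\mid\sigma^2=[\rho^9,\sigma]=1\rangle.
\]
The assignment $a\mapsto\rho\sigma$, $c\mapsto\sigma\rho$ embeds $\Lambda$
in~$\tilde\Lambda$. Indeed, $\Lambda=\langle r,s\mid s^2=r^9\rangle$, where $r=ac$
and $s=r^4a$ are mapped to $\rho^2$ and $\rho^9\sigma$. This map is injective on
the center $\langle r^9\rangle$ and induces an isomorphism
$\Lambda/\langle r^9\rangle\to\tilde\Lambda/\langle\rho^9\rangle=\Z_9*\Z_2$.

We regard the last three relations in~\eqref{eq.group} as relations
over~$\tilde\Lambda$ and replace $b$ with a new generator~$\mu$, defined by
$b^{-1}=\rho\mu\rho^2$. The relation $bc=cb$ becomes
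\[
\rho^{-2}\mu\rho^2\sigma\rho^{-3}=\rho^{-3}\sigma\rho^2\mu\rho^{-2}.
\]
Modulo this relation, $aba=bab$ reads
$b^{-1}\rho^{-2}b^{-1}=\rho^{-2}b^{-1}\sigma\rho^{-1}$, since $a^{-1}=c\rho^{-2}$.
This is $\mu\rho\mu=\rho^{-2}\mu\rho^2\sigma\rho^{-3}$. Adding a generator~$\nu$,
we obtain three \emph{triangles}
\begin{equation}\label{eq.triangles}
\nu=\mu\rho\mu,\qquad
\nu=\rho^{-2}\mu\rho^2\sigma\rho^{-3},\qquad
\nu=\rho^{-3}\sigma\rho^2\mu\rho^{-2}.
\end{equation}
Using $bab^{-1}=a^{-1}ba$, write the last relation in~\eqref{eq.group} as
\begin{equation}\label{eq.last}
cab^{-1}cac(ca)^{-2}=(ac)^2b^{-1}aca^{-1}ba.
\end{equation}
After $b^{-1}c$ is replaced with $cb^{-1}$, this is
$\sigma\rho^4\mu\rho^4\sigma\rho^{-4}=\rho^5\mu\rho^4\sigma\rho^{-3}\mu^{-1}$.
Substituting $\rho^2\sigma\rho^{-3}=\mu^{-1}\rho^2\mu\rho\mu$ on the right, we
arrive at the relator
\begin{equation}\label{eq.H}
H:=\sigma\rho^4\mu\rho^4\sigma\rho^{-5}\mu^{-1}\rho^{-2}\mu\rho^{-2}\mu^{-1}\rho^{-5}.
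\end{equation}

Let $L$ be a $K(\tilde\Lambda,1)$-complex, and let $L'$ be obtained from~$L$ by
attaching two $1$-cells $\mu,\nu$ and four $2$-cells~\eqref{eq.triangles},
\eqref{eq.H}. The transformations above do not change the homotopy type of the
relative presentation complex. Most of the paper is devoted to the following
statement.

\begin{proposition}\label{prop.main}
One has $\pi_2(L',L)=0$.
\end{proposition}

\subsection{Diagrams}
Represent each of the four relators by a polygon. Its sides are the letters
$\mu$, $\nu$ (oriented) and $\sigma$ (not oriented), and its corners carry the
exponents of~$\rho$. A \emph{diagram} is a sphere glued from copies of these
polygons, taken with either orientation, by identifying like sides in pairs.
For a vertex~$v$, let $s(v)\in\Z$ be the sum of the exponents at~$v$, all faces
being read according to the orientation of the sphere. The vertex is
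\emph{regular} if $s(v)=0\bmod9$.

An edge is a \emph{fold} if it results from two copies of the same side of the
same relator, glued by the identity map. The \emph{neutral} $\sigma$-edges are
defined inductively: if $s(v)=0$ and all but one of the ends of $\sigma$-edges
at~$v$ are known to belong to neutral edges, then so does the remaining one.
(The induction starts at the vertices with a single such end.) A diagram is
\emph{reduced} if no $\mu$-edge, $\nu$-edge, or neutral $\sigma$-edge is a fold.
Other $\sigma$-edges are allowed to be folds.

\begin{lemma}\label{lem.diagram}
If $\pi_2(L',L)\ne0$, there is a reduced diagram with at most one irregular
vertex.
\end{lemma}

\begin{proof}
By transversality, an element of $\pi_2(L',L)$ is represented by a picture,
see~\cite{BP}. It consists of disks mapped to the four $2$-cells, arcs dual to
$\mu$ and~$\nu$, and complementary regions mapped to~$L$. Take a picture of a
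nontrivial element with the least number of disks; this number is positive.
Remove the closed arcs enclosing no disks and consider an innermost connected
component. Its inner regions are simply connected, so their boundary words are
trivial in~$\tilde\Lambda$, hence in $\Z_9*\Z_2$. Therefore, the letters~$\sigma$
in each inner region can be joined in pairs by disjoint arcs so that the total
exponent of~$\rho$ in each of the resulting pieces is divisible by~$9$.

Replace the disks of the component with polygons and glue these according to
the arcs. If no letter~$\sigma$ faces the outer region, we obtain a diagram in
which only the outer vertex may be irregular. Otherwise, we obtain a disk
bounded by $\sigma$-sides, and we take its double. In this case, $s(v)=0$ for the
vertices on the equator. No edge of the equator is neutral, as these edges form
a cycle.

A fold at a $\mu$- or $\nu$-edge gives a cancelling pair of disks. The same is
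true for a fold at a neutral edge. Indeed, by induction, one of the two parts of
the boundary of the region that begin and end with the two letters~$\sigma$
spells the trivial element of $\langle\rho\rangle*\langle\sigma\mid\sigma^2\rangle$.
Thus, corresponding points of two oppositely oriented copies of the same cell
are joined by an arc mapped to a contractible loop. By minimality, the diagram
is reduced.
\end{proof}

\subsection{Rhombi and hexagons}\label{s.faces}
From now on, we fix a reduced diagram. Each $\nu$-edge separates triangles of
two different kinds. Erasing these edges, we obtain \emph{rhombi}
\begin{gather*}
P:=\mu\rho\mu\rho^3\sigma\rho^{-2}\mu^{-1}\rho^2,\qquad
Q:=\mu\rho\mu\rho^2\mu^{-1}\rho^{-2}\sigma\rho^3,\\
C:=\mu\rho^2\sigma\rho^{-1}\mu^{-1}\rho^{-2}\sigma\rho.
\end{gather*}
An end of an edge has type O (the origin of a $\mu$-edge), I (its terminal
point), or S (either end of a $\sigma$-edge). A corner leads from one end to
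another. We name the corners after their subwords, considered up to inversion:
\[
\begin{array}{c|ccccc}
\text{corner}&i_k&o_k&u&i_*&o_*\\\hline
\text{subword}&\mu\rho^k\sigma&\sigma\rho^k\mu&\mu\rho\mu&\mu\rho^2\mu^{-1}&\mu^{-1}\rho^2\mu\\
\text{direction}&\mathrm I\to\mathrm S&\mathrm S\to\mathrm O&\mathrm I\to\mathrm O&
\mathrm I\to\mathrm I&\mathrm O\to\mathrm O\\
\text{exponent}&k&k&1&2&2
\end{array}
\]
A corner traversed backwards contributes the opposite exponent. When the two
sides of a starred corner must be distinguished, we write $i_*^+$, $o_*^+$ for
the side given by the letter $\mu^{-1}$ in this table, and $i_*^-$, $o_*^-$ for
the other side.

If a copy of~$H$ and a copy of~$P$ meet at a regular bivalent vertex with two
corners~$o_*$, we erase this vertex and its two edges. We do the same for $H$,
$Q$, and~$i_*$. Both operations use the side of~$H$ between its starred corners,
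so at most one applies to each copy of~$H$. The new faces are the
\emph{hexagons}
\begin{align*}
H_P&:=\sigma\rho^4\mu\rho^4\sigma\rho^{-4}\mu\rho^3\sigma\rho^{-4}\mu^{-1}\rho^{-5},\\
H_Q&:=\sigma\rho^4\mu\rho^4\sigma\rho^{-5}\mu^{-1}\rho^{-4}\sigma\rho^3\mu\rho^{-4}.
\end{align*}
The three corners not inherited from~$H$ are denoted by $o_5',i_3',i_4'$ in~$H_P$
and by $i_5',o_3',o_4'$ in~$H_Q$. The exponent of $i_5'$ and~$o_5'$ is
$-4=5\bmod9$. Primed and unprimed corners are always distinguished, and $i_k\bu$
stands for either $i_k$ or~$i_k'$. The subscript is called the \emph{index}.

The sides of the six faces are listed in Table~\ref{tab.sides}. An edge is a fold
if and only if its two sides are in the same row and are glued first end to
first end. Reading all words backwards gives a \emph{symmetry}, which
interchanges $i\leftrightarrow o$, $\mathrm I\leftrightarrow\mathrm O$, and
$P\leftrightarrow Q$. \emph{Every definition, rule, and statement below includes
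its symmetric counterpart.}

\begin{table}[ht]
\caption{The sides, given by the corners at their ends (for a $\mu$-side, the
end of type O comes first)}\label{tab.sides}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|lll}
\hline
$\mu$&$(o_*^-,u)$ in $P$&$(o_3,u)$ in $Q$&$(o_3',i_5')$ in $H_Q$\\
$\mu$&$(u,i_*^-)$ in $Q$&$(u,i_3)$ in $P$&$(o_5',i_3')$ in $H_P$\\
$\mu$&$(o_*^+,i_2)$ in $P$&$(o_1,i_2)$ in $C$&\\
$\mu$&$(o_2,i_*^+)$ in $Q$&$(o_2,i_1)$ in $C$&\\
$\mu$&$(o_4,i_4)$ in $H,H_P,H_Q$&&\\
$\mu$&$(o_*^+,i_*^+)$ in $H$&&\\
$\mu$&$(o_*^-,i_5)$ in $H$&$(o_4',i_5)$ in $H_Q$&\\
$\mu$&$(o_5,i_*^-)$ in $H$&$(o_5,i_4')$ in $H_P$&\\
\hline
$\sigma$&$(i_2,i_3)$ in $P$&$(i_2,i_1)$ in $C$&$(i_4',i_3')$ in $H_P$\\
$\sigma$&$(o_2,o_3)$ in $Q$&$(o_2,o_1)$ in $C$&$(o_4',o_3')$ in $H_Q$\\
$\sigma$&$(i_5,i_4)$ in $H,H_Q$&$(o_5',i_4)$ in $H_P$&\\
$\sigma$&$(o_5,o_4)$ in $H,H_P$&$(i_5',o_4)$ in $H_Q$&\\
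\hline
\end{tabular}
\end{table}

An end of an edge, together with the two corners $x,y$ adjacent to it, is called
a \emph{turn}. It is denoted by $x\m y$ for a $\mu$-edge and by $x\s y$ for a
$\sigma$-edge, in either order, and $y$ is called a $\mu$- or
$\sigma$-\emph{neighbor} of~$x$. A vertex is written as the cyclic sequence of
its corners, with the closing separator omitted.

A regular bivalent vertex has two corners of the same name, up to a prime, and
its $\mu$-edge is not a fold. Hence, by Table~\ref{tab.sides}, the only such
vertices left are $(i_4\s i_4')$ and $(i_5\s i_5')$. Furthermore,
\begin{equation}\label{eq.forbidden}
\text{there are no regular vertices }(i_1\s i_3\bu\m i_*)\text{ or }(i_2\s i_4'\m i_*).
\end{equation}
Indeed, such a vertex would have $s(v)=0$, and its only $\sigma$-edge would be a
neutral fold.

\section{The curvature}\label{S.curvature}

\subsection{The angles}
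Call the corners $u,i_2,o_2$ \emph{acute} and give them the angle~$1$. All other
corners are \emph{obtuse} and have the angle~$2$. (The unit is $\pi/3$.) The
angles of each $n$-gonal face add up to $3(n-2)$. Denoting by $W(v)$ the total
angle at~$v$, we get from Euler's formula
\begin{equation}\label{eq.GB}
\sum_v\bigl(6-W(v)\bigr)=12.
\end{equation}

\subsection{The distribution}\label{s.rules}
We need three definitions.
\begin{itemize}
\item
A hexagon $H_P$ is \emph{pinned} if its corner $i_4'$ is at a vertex
$(i_4\s i_4')$. Then its side $(i_4',i_3')$ is neutral, and the $\mu$-neighbor of
its corner $o_5$ is~$o_4$.
\item
A rhombus $P$ is \emph{docked} if its corner $i_2$ is at a regular vertex
$(i_2\s i_4\m i_*)$, or at a vertex $(i_2\s i_4\m i_5\s i_3')$ with $i_3'$ in a
pinned hexagon. Both vertices have $s(v)=0$. Hence the $\sigma$-side of a docked
rhombus is neutral. The $\sigma$-neighbor of its corner $i_3$ is $i_5$ or~$o_5'$.
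\item
A rhombus $P$ is \emph{exceptional} if the $\mu$-neighbor of its corner $i_2$
is~$i_3$. Then the neighbor of its $o_*^+$ is~$u$.
\end{itemize}
The following turns are declared \emph{emitting}.
\begin{enumerate}
\item[(E1)]
Both turns of a regular bivalent vertex.
\item[(E2)]
One turn of each regular vertex $(i_2\s i_4\m i_*)$, namely
\begin{itemize}
\item $i_*\m i_2$, if $i_2$ is in $P$ and $i_*$ is in a rhombus $Q$ that is not docked;
\item $i_2\s i_4$, if $i_2$ is in $C$, $i_*$ is in $Q$, and $i_4$ is not in a pinned $H_P$;
\item $i_4\m i_*$ in all other cases.
\end{itemize}
\item[(E3)]
$i_3'\m y$, where $i_3'$ is in a pinned hexagon and $y$ is one of the following:
$i_*^+$; a corner $u$ of $Q$ or of an exceptional~$P$; a corner $i_2$ of $C$ or of
a docked~$P$.
\item[(E4)]
The turn $u\m o_*$ of a regular vertex
\begin{itemize}
\item $(o_4\s i_4\m u\m o_*)$, if $u$ is in a docked $P$;
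\item $(o_5'\s i_3\bu\m u\m o_*)$, if $u$ is in a non-exceptional $P$ and $o_*$ is
in $H$ or in a docked~$P$.
\end{itemize}
(By regularity, this turn is $u\m o_*^-$.)
\item[(E5)]
$x\s y$, where $x$ has index $5$ and $y$ has index $5$ or $2$, with one exception:
one of the corners is the corner $i_5$ of a pinned $H_Q$, and the other one is
$o_5$, $i_5'$, or the corner $o_2$ of a non-exceptional~$Q$.
\item[(E6)]
$x\s y$ with $x,y\in\{i_2,i_4'\}$, and $i_2\s o_2$ with $i_2$ in $P$ and $o_2$
in~$Q$.
\item[(E7)]
$u\m o_2$, where $u$ is in a docked $P$ and $o_2$ is in~$C$.
\end{enumerate}
Note that the exception in (E5) can only concern a corner $i_5$ whose
$\mu$-neighbor is~$i_4$.

A turn is \emph{marked} if the turn at the other end of its edge is emitting.
Let $e(v)$ and $m(v)$ be the numbers of emitting and marked turns at~$v$, and put
\[
\kappa(v):=6-W(v)+m(v)-e(v).
\]
By~\eqref{eq.GB}, one has $\sum_v\kappa(v)=12$. Since $m(v)\le W(v)$, one always
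has $\kappa(v)\le6$. In view of Lemma~\ref{lem.diagram},
Proposition~\ref{prop.main} is therefore a consequence of the following
statement, which is proved in \S\ref{s.strategy}--\S\ref{s.four}.

\begin{proposition}\label{prop.kappa}
One has $\kappa(v)\le0$ for each regular vertex~$v$.
\end{proposition}

\subsection{Marked turns}

\begin{lemma}\label{lem.marked}
Each marked turn is one of the following \textup(the rules that can mark it are
shown on the right\textup):
\[
\begin{array}{ll}
i_4\s y,\quad y\in\{i_1,i_3,i_4,o_1,o_3,o_4\}&\textup{(E1), (E5)}\\
x\s y,\quad x,y\in\{i_1,i_3,i_3'\};\qquad i_3\s o_3&\textup{(E6)}\\
x\s i_3',\quad x\in\{i_5,o_5'\};\qquad i_3'\m i_4';\qquad i_3'\m i_*^-\qquad&\textup{(E1)}\\
x\s i_1,\quad x\in\{i_5,o_5'\};\qquad i_*^+\m i_2;\qquad i_4\m u&\textup{(E2)}\\
i_4\m i_5&\textup{(E1), (E2)}\\
i_5'\m y,\quad y\in\{i_1,i_2,i_3,i_*^+,i_*^-\}&\textup{(E3)}\\
i_3\m i_5;\qquad i_3\m u&\textup{(E4)}\\
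i_3\m i_1&\textup{(E7)}.
\end{array}
\]
Moreover, marked turns have the following properties.
\begin{enumerate}
\item\label{m.pinned}
In $x\s i_3'$, $x\in\{i_5,o_5'\}$, the hexagon of $i_3'$ is pinned and the edge is
neutral.
\item\label{m.five}
If $i_5'\m y$ is marked, the $\sigma$-turn of this $i_5'$ can be marked only if it
is $i_5'\s o_3'$. If $y=i_*^+$, this corner is in $H$ or in a docked~$Q$. If
$y=i_*^-$, its other neighbor is~$u$.
\item\label{m.star}
In $i_3'\m i_*^-$, the corner $i_*$ is in~$H$. In $i_*^+\m i_2$, it is in~$Q$, and
$i_2$ is in a rhombus $P$ that is not docked.
\item\label{m.docked}
In $i_3\m i_1$, the rhombus of $i_3$ is docked.
\item\label{m.fouru}
In $i_4\m u$, the corner $u$ is in a rhombus~$P$. This rhombus is docked whenever
the $\sigma$-turn of $i_4$ is marked and equals $i_4\s o_4$, or equals $i_4\s o_3$
with $o_3$ in a non-exceptional rhombus.
\item\label{m.threeu}
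In $i_3\m u$, the two corners lie in copies $P_1$ and $P_2$ of~$P$, respectively,
and $P_2$ is not exceptional. If $P_1$ is not docked, then $P_2$ is docked and
$P_1$ is not exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
The list is obtained by looking up the two sides of each emitting turn in
Table~\ref{tab.sides}. Properties \eqref{m.pinned}, \eqref{m.star},
and~\eqref{m.docked} repeat the conditions in the rules.

In~\eqref{m.five}, the hexagon of $i_5'$ is pinned by (E3), so (E2) cannot mark a
turn $i_5'\s o_1$. The case $y=i_*^+$ arises from a turn $o_3'\m o_*^+$ with $o_*$
in~$H$, or from $o_3'\m o_2$ with $o_2$ in a docked~$Q$. The case $y=i_*^-$ arises
from $o_3'\m u$ with $u$ in an exceptional~$Q$.

In~\eqref{m.fouru}, if the rhombus is not docked, then (E2) implies that $i_4$ is
in a pinned~$H_Q$. The two $\sigma$-turns in question are then unmarked, by the
exception in~(E5). Finally, in~\eqref{m.threeu}, the corner $o_*^+$ of $P_2$ has
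the neighbor $o_4$ or~$o_5'$, so $P_2$ is not exceptional. The rest repeats (E4).
\end{proof}

\section{The computation}\label{S.proofs}

\subsection{The strategy}\label{s.strategy}
Throughout the proof of Proposition~\ref{prop.kappa}, the numbers
\eqref{m.pinned}--\eqref{m.threeu} refer to Lemma~\ref{lem.marked}.

Let $v$ be a regular vertex. Until the end of~\S\ref{s.four}, we assume that $v$
has an unmarked turn. The unmarked turns cut the cycle of corners at~$v$ into
\emph{blocks}. The \emph{weight} of a block is its total angle minus the number
of its marked turns. It equals the number of its obtuse corners plus one. Let
$\omega:=W(v)-m(v)$ be the total weight. We need to show that
$e(v)\ge6-\omega$, so we assume that $\omega\le5$.

We say that a sequence of consecutive corners has \emph{type} $\IS(n)$ if, read
in a suitable direction, it leads from I to S and has total exponent
$n\bmod9$. The other types are defined similarly; in $\II(n)$, $\OO(n)$, and
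$\Ss(n)$, the number $n$ is defined up to sign. The symmetry interchanges
$\IS(n)\leftrightarrow\SO(n)$ and $\II(n)\leftrightarrow\OO(n)$. Since $v$ is
regular, \emph{a sequence and its complement in the cycle have the same type}.

An acute corner either is a block by itself, in which case we call it
\emph{free}, or is \emph{attached} at an end of a block by one of the turns
$i_3\m u$, $i_4\m u$, $i_5'\m i_2$, $i_*^+\m i_2$. (A corner $u$ has at most one
marked turn, by \eqref{m.fouru} and~\eqref{m.threeu}.) Thus, the blocks of
weight~$2$ are the following:
\begin{equation}\label{eq.two}
\begin{array}{cccccc}
i_k\bu,\ k=1,3,4,5&i_*^+\m i_2&u\m o_4&u\m o_3&i_*&i_5'\m i_2\\
\IS(k)&\IS(4)&\IS(6)&\IS(7)&\II(2)&\Ss(3).
\end{array}
\end{equation}
The turns $u\m u$ and $i_2\m i_2$ are folds. Hence a sequence of acute corners
runs around the triangle $\mathrm I\to\mathrm S\to\mathrm O\to\mathrm I$, whose
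total exponent is~$3$, and can change direction only at~S. In particular, such
a sequence has one of the following types:
\begin{equation}\label{eq.acute}
\begin{array}{ll}
\text{one corner:}&\IO(1),\ \IS(2);\\
\text{two corners:}&\IO(4),\ \IS(8),\ \text{or }\II(0)\text{ (the sequence $i_2\s i_2$)};\\
\text{three corners:}&\IO(1),\ \II(3),\ \Ss(3).
\end{array}
\end{equation}
We argue according to the largest weight of a block.

\subsection{Weight at most two}
If all corners are acute, there are at least six of them: three rounds are needed
if the direction does not change, and two if it does. This contradicts
$\omega\le5$.

If there is exactly one block of weight~$2$, then, by \eqref{eq.two}
and~\eqref{eq.acute}, it is $i_5'\m i_2$ and $\omega=5$. The $\sigma$-turn of
$i_5'$ is emitting by~(E5).

Suppose that $v$ consists of two blocks of weight~$2$, so that $\omega=4$. They
have the same type.
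\begin{itemize}
\item
If both are single corners, then $e(v)=2$ by (E1).
\item
The types $\IS(6)$ and $\IS(7)$ give a fold $u\m u$.
\item
The block $i_*^+\m i_2$ cannot be paired with $i_4$, by~\eqref{m.star}, or with
$i_4'$, by~\eqref{eq.forbidden}. Two copies of this block give a fold
$i_*^-\m i_*^-$ between two rhombi~$Q$.
\item
For the type $\Ss(3)$, the two $\sigma$-turns are $i_5'\s i_5'$ and $i_2\s i_2$, or
$i_5'\s o_2$ and $i_2\s o_5'$. Both are emitting, by (E5) and~(E6).
\end{itemize}

Finally, suppose that there are two blocks of weight~$2$ and a free corner, so
that $\omega=5$. If the free corner is~$u$, the blocks have types $\IS(k)$ and
$\SO(l)$ with $k+l=10$. The values $6$ and $7$ give a fold $u\m u$. Hence $k=l=5$
and (E5) applies. If the free corner is~$i_2$, the types are $\II(2)$ and
$\IS(4)$, or $\IS(5)$ and $\Ss(3)$. In the former case, either
$v=(i_2\s i_4\m i_*)$ and (E2) applies, or $v$ has a turn $i_2\s i_4'$ or
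$i_2\s i_2$ and (E6) applies. In the latter case, $v$ contains $i_2\m i_5\bu\s y$
with $y$ of index $5$ or~$2$, and (E5) applies.

In all remaining cases we will find that $\omega=5$, so one emitting turn
suffices.

\subsection{Weight three}\label{s.two}
Consider a block with two obtuse corners. Its complement has weight at most~$2$.

\smallskip
\emph{The two corners form a $\mu$-turn.}
No acute corner is attached, by \eqref{m.five} and~\eqref{m.star}. If neither
corner is starred, the type is $\Ss(1)$, $\Ss(2)$, or $\Ss(4)$, and there is no
such complement. The block $i_3'\m i_*^-$ has type $\IS(1)$ and is excluded
by~\eqref{eq.forbidden}. The block $i_5'\m i_*^-$ has type $\IS(3)$, and the
complement $i_3\bu$ contradicts~\eqref{m.five}. The block $i_5'\m i_*^+$ has type
$\IS(7)$, so the complement is the block $u\m o_3$. Then
$v=(i_5'\s o_3\m u\m i_*)$, and (E4) applies by \eqref{m.five}
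and~\eqref{m.threeu}.

\smallskip
\emph{The two corners form a turn $i_k\bu\s i_l\bu$.}
If nothing is attached, the type is $\II(k-l)$, so $|k-l|$ is $0$ or~$2$. If
$k=l$, the empty complement would give a fold at a $\mu$-edge. Hence the
complement is $i_2\s i_2$ and (E6) applies. If $|k-l|=2$, then
$v=(i_5\s i_3'\m i_*)$ by~\eqref{eq.forbidden}. Here $i_3'$ is adjacent to
$i_*^+$, and (E3) applies by~\eqref{m.pinned}.

If one corner $u$ is attached, say to $i_k$, $k\in\{3,4\}$, the type is
$\IO(l-k+1)$. It cannot be $\IO(4)$, and $\IO(1)$ gives a fold $u\m u$. If two
corners $u$ are attached, the type is $\OO(0)$ or $\OO(1)$. The complement must
then be $o_2\s o_2$, and (E6) applies.

\smallskip
\emph{The two corners form a turn $i_k\bu\s o_l\bu$.}
Here $5\le k+l\le8$. There is no complement of type $\IO(k+l)$, so an acute
corner must be attached. There are three possibilities.
\begin{itemize}
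\item
A corner $o_2$ is attached to $o_5'$. By~\eqref{m.five}, the block is
$i_3'\s o_5'\m o_2$, of type $\IS(6)$. The complement is the block $u\m o_4$, with
$u$ in~$Q$ by~\eqref{m.fouru}. The turn $i_3'\m u$ is emitting by (E3).
\item
One corner $u$ is attached, say to $i_k$. The type is $\OO(k+l-1)$, which must be
$\OO(2)=\OO(7)$. Hence $k=l=4$ and $v=(o_4\s i_4\m u\m o_*)$. Then (E4) applies
by~\eqref{m.fouru}.
\item
Two corners $u$ are attached. The type is $\IO(2-k-l)$, which must be $\IO(4)$.
Hence the block is $u\m i_4\s o_3\m u$ and the complement is $i_2\s o_2$. The
rhombus of $o_3$ is not docked, as the $\sigma$-neighbor of $o_3$ is~$i_4$.
By~\eqref{m.threeu}, it is not exceptional and the second $u$ is in a docked~$Q$.
By~\eqref{m.fouru}, the first $u$ is in a docked~$P$. If $i_2$ or $o_2$ is in~$C$,
then (E7) applies. Otherwise, (E6) does.
\end{itemize}

\subsection{Weight four}\label{s.three}
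Consider a block with three obtuse corners. Its complement is empty or is a
single acute corner.

Assume first that no corner of the block is starred. Up to symmetry, the obtuse
corners form a sequence $w\m x\s y$, where $w$ and $x$ are $i$-corners. Let $t$
be the index of $x$ minus that of~$w$. This sequence has type $\IS(n)$, $n=j-t$,
if $y=i_j\bu$, and $\SO(n)$, $n=j+t$, if $y=o_j\bu$. The values of $n$ allowed by
Lemma~\ref{lem.marked} are listed in Table~\ref{tab.triples}. The turns
$w\m x=i_3'\m i_4'$ and $i_1\m i_3$ do not appear, since the $\sigma$-turn of $x$
is then unmarked; for the latter, see~\eqref{m.docked}.

\begin{table}[ht]
\caption{The values of $n$ for the sequences $w\m x\s y$}\label{tab.triples}
\renewcommand{\arraystretch}{1.15}
$\begin{array}{c|r|cccccccc}
w\m x&t&y=i_1&i_3\bu&i_4&i_5&o_1&o_3\bu&o_4&o_5'\\\hline
i_5\m i_4&-1&2&4&5&&0&2&3&\\
i_4\m i_5&1&0&2&&&&&&\\
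i_3\m i_5&2&8&1&&&&&&\\
i_1\m i_5'&4&&&&&&7&&\\
i_3\m i_5'&2&&&&&&5&&\\
i_3\m i_1&-2&3&5&6&7&&&2&3\\
i_5'\m i_1&-4&5&7&8&0&&&0&1\\
i_5\bu\m i_3&-2&3&5&6&&&1&2&\\
i_4'\m i_3'&-1&2&4&&6&&&&4
\end{array}$
\end{table}

Attaching $u$ to $y$ interchanges $\IS$ with $\SO$ and replaces $n$ with $1-n$.
Attaching $o_2$ to $y=o_5'$ gives the type $\Ss(n-2)\ne\Ss(0)$. Hence either $n=2$
and nothing is attached, or $n=8$ and $u$ is attached. This leaves seven
vertices:
\begin{itemize}
\item
$(i_5\m i_4\s i_1\m i_2)$, $(i_5\bu\m i_3\s o_4\m o_2)$, and
$(i_5'\m i_1\s i_4\m u\m o_2)$, where (E5) applies;
\item
$(i_5\m i_4\s o_3\m o_2)$, where (E5) applies as well: if $o_2$ is in~$Q$, this
rhombus is exceptional;
\item
$(i_4\m i_5\s i_3'\m i_2)$, where (E3) applies: the hexagon of $i_3'$ is pinned
by~\eqref{m.pinned}, so $i_2$ is in $C$ or in a docked~$P$;
\item
$(i_4'\m i_3'\s i_1\m i_2)$, where (E6) applies;
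\item
$(i_3\m i_1\s o_4\m o_2)$, which contradicts~\eqref{m.docked}, as the
$\sigma$-neighbor of $i_3$ is~$o_2$.
\end{itemize}

The blocks containing a starred corner are the following:
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
i_*^+\m i_5'\s o_3'&\IO(1)&i_*^-\m i_3'\s i_1&\II(0)&i_*^-\m i_3'\s i_5&\II(4)\\
i_*^-\m i_5'\s o_3'&\IO(6)&i_*^-\m i_3'\s i_3\bu&\II(2)&i_*^-\m i_3'\s o_5'&\IO(6)\\
i_5'\m i_*\m i_3'&\Ss(4)&i_*^-\m i_3'\s i_3\m u&\IO(8)&i_*^-\m i_3'\s o_5'\m o_2&\IS(4).
\end{array}
\]
Only $\II(0)$ and $\IO(1)$ admit a complement, and the former is excluded
by~\eqref{eq.forbidden}. In the latter case, after the symmetry,
$v=(o_5'\s i_3'\m u\m o_*)$. If $u$ is in $Q$ or in an exceptional~$P$, then (E3)
applies by~\eqref{m.pinned}. Otherwise, (E4) applies by~\eqref{m.five}.

\subsection{Weight five}\label{s.four}
Now $v$ is a single block with four obtuse corners. It cannot contain
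$i_5'\m i_*\m i_3'$, as the type $\Ss(4)$ does not occur in~\eqref{eq.two}. Hence
the obtuse corners form a sequence $w\m x\s y\m z$ or $w\s x\m y\s z$.

\smallskip
\emph{The sequence $w\m x\s y\m z$.}
No acute corner is attached. If one of $w,z$ is starred, then so is the other,
and we may assume that both are~$i_*$. Then $x=y=i_3'$, and the closing turn
$i_*^+\m i_*^+$ is a fold by~\eqref{m.star}.

Thus, the closing turn is $z\s w$. Regularity means that $w\m x$ and $z\m y$ have
the same value of $t\bmod9$, where the value for a pair of $o$-corners is
opposite to that for the symmetric pair. The turn $x\s y=i_1\s o_5'$ is excluded
by~\eqref{m.five}. By Table~\ref{tab.triples} and Lemma~\ref{lem.marked}, we are
left with $x=y=i_3'$, or $x=y=i_4$, or $x,y\in\{i_1,i_3\}$. In the first case, the
closing turn is $i_4'\s i_4'$ and (E6) applies. In the second case, it is
$i_5\s i_5$ and (E5) applies. In the third case, (E5) applies if both $w$ and $z$
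have index~$5$. Otherwise, we may assume that $w\m x=i_3\m i_1$.
By~\eqref{m.docked}, the edge $z\s w$ is then neutral and
$v=(i_3\m i_1\s i_3\m i_5)$. Since $s(v)=0$, the fold $i_1\s i_3$ is neutral, a
contradiction.

\smallskip
\emph{The sequence $w\s x\m y\s z$.}
Both $x\m y$ and $y\m x$ are rows of Table~\ref{tab.triples}, so we may assume
that $y=i_5\bu$. Then $z$ is $i_1$, $i_3'$, or~$o_3'$, and nothing is attached to
it. The sequence $x\m y\s z$ has type $\IS(n)$, $n=0,1,2,8$, or $\SO(5)$, or
$\SO(7)$. Its complement is one of the sequences~\eqref{eq.two}, which leaves
three cases.
\begin{itemize}
\item
For $\IS(1)$, one has $v=(i_1\s i_3\m i_5\s i_3')$. The edge $i_5\s i_3'$ is
neutral by~\eqref{m.pinned}, and $s(v)=0$. Hence the fold $i_1\s i_3$ is neutral,
a contradiction.
\item
For $\SO(5)$, the turn $w\s x=o_5\bu\s i_3$ is not marked, a contradiction.
\item
For $\SO(7)$, one has $v=(u\m i_3\s i_1\m i_5'\s o_3')$ with $u$ in~$P$. The
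closing turn $o_3'\m u$ is emitting by (E3) and~\eqref{m.pinned}.
\end{itemize}

\smallskip
\emph{Vertices without unmarked turns.}
In this case, all corners are obtuse and $W(v)-m(v)$ is their number. We show
that this number is at least six. A single corner cannot form a regular vertex.
If there are two, three, or four corners, cut the cycle at any turn. The
resulting sequence is among those considered in
\S\ref{s.two}--\S\ref{s.four}, where we saw that it either cannot close up or has
an unmarked closing turn. If there are five corners, one of them is starred,
since the unstarred ones are paired by the $\sigma$-turns. Then $v$ contains
$i_5'\m i_*\m i_3'$. By~\eqref{m.five}, the $\sigma$-neighbor of $i_5'$ is~$o_3'$.
Hence that of $i_3'$ is an $o$-corner, which must be~$o_5'$. But the turn
$o_3'\m o_5'$ is not marked.

This completes the proof of Propositions~\ref{prop.kappa} and~\ref{prop.main}.
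\qed

\subsection{Proof of Theorem~\ref{th.main}}
Let $Y$ be the $2$-complex of~\eqref{eq.group} and $Y_0\subset Y$ the subcomplex
given by $a$, $c$, and the first relation. This relator is not a proper power, so
$Y_0$ is a $K(\Lambda,1)$ by Lyndon's theorem~\cite{Lyndon}.
By~\S\ref{s.presentation}, the complex $L'$ is homotopy equivalent, relative
to~$L$, to the union of $Y$ and the mapping cylinder of $Y_0\to L$.

Proposition~\ref{prop.main} implies that $\pi_2(L')=0$ and that $\tilde\Lambda$
embeds in $\pi_1(L')$. Hence $\Lambda$ embeds in~$\pi_1$, and
$\pi_1(L')=\pi_1*_\Lambda\tilde\Lambda$. The universal covering of the union above
consists of copies of the universal coverings $\tilde Y$ and $\tilde L$, glued
along copies of the contractible space~$\tilde Y_0$. By the Mayer--Vietoris
sequence, $H_2(\tilde Y)$ embeds in $\pi_2(L')=0$. Thus, $Y$ is aspherical. Its
Euler characteristic is $1-3+4=2$.

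The $\delta$-invariants of the singular points~\eqref{eq.sing} add up to~$10$, so
$D$ is rational. Only the node has two branches. Hence $\chi(D)=1$, and
$U:=\PP^2\setminus D$ has $\chi(U)=2$. Being a smooth affine surface, $U$ is
homotopy equivalent to a finite $2$-complex. Apply Schanuel's lemma to the chain
complexes of the universal coverings of this complex and of~$Y$. Since
$\chi(U)=\chi(Y)$, we obtain
\[
\pi_2(U)\oplus\Z[\pi_1]^N\cong\Z[\pi_1]^N
\]
for some~$N$. By Kaplansky's theorem~\cite{Kaplansky}, a surjective endomorphism
of a free module of finite rank over an integral group ring is injective. Hence
$\pi_2(U)=0$ and $U$ is aspherical.

It follows that $\pi_1$ is torsion free and has cohomological dimension at
most~$2$. The dimension is exactly~$2$ because $\chi(\pi_1)=2>1$. Finally,
$\chi(\Gamma)=-\frac16$, and the sign of the Euler characteristic is a
commensurability invariant.
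\qed

\subsection{Proof of Theorem~\ref{th.kernel}}
The group $M:=K/[K,K]$ is a left $\Gamma$-module generated by $d:=cb^{-1}$. The
element $(aba)^2\in K$ commutes with $a$ and~$b$, so it generates a submodule
$M_0$ with trivial action. The quotient of $\pi_1/[K,K]$ by $M_0$ is
$(M/M_0)\rtimes\Gamma$. We substitute $c=db$ into the relations and compute in
$M/M_0$, written additively.

The relation $bc=cb$ gives $bd=d$. Put $g:=aba\cdot d$, so that $ag=g$. The
element $ab$ permutes $d$, $ad$, $g$ cyclically. Since $ba^2b=a^{-2}$ in~$\Gamma$,
the involution $aba$ interchanges $d\leftrightarrow g$ and
$ad\leftrightarrow a^{-1}d$. The first relation, written as $a(ac)^4a=(ac)^5$,
gives $a(2ad+g+d)=2ad+2g+d$. This yields the first of the identities
\[
g=(2a-1-a^{-1})d,\qquad g=(2a^{-1}-1-a)d,
\]
and the second one follows by applying~$aba$. Relation~\eqref{eq.last} gives
\[
d+g+a^{-2}d-a^{-3}d-g=ad+g+a^{-1}d,
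\]
that is, $g=-\Phi(a)d$, where $\Phi(t):=t^4-t^3+t^2-t+1$.

As $(a-1)g=0$, the element $h:=(a-1)d$ is annihilated by $\Phi(a)$,
$(a-1)(2a+1)$, and $(a-1)(a+2)$. Since $\Phi(1)=1$, the factor $a-1$ can be
cancelled. Hence $h$ is annihilated by $3$ and by $\Phi(-2)=31$, so $h=0$. Then
$g=0$ and $d=-g=0$. Thus, $M=M_0$ is a trivial module, and there is an exact
sequence
\[
0=H_2(\Gamma)\to M\to H_1(\pi_1)\to H_1(\Gamma)\to0.
\]
The last two groups are both $\Z_6$. Hence $M=0$ and $K$ is perfect.

Let $f=f_2^3+f_3^2$ be the equation of~$D$ and consider the surjective map
$\psi:=f_2^3/f\colon U\to\mathbb C$. Its generic fiber $F$ is connected, since the
pencil has the reduced irreducible member~$D$. Therefore, there is an exact
sequence
\[
\pi_1(F)\to\pi_1\xrightarrow{\ \psi_*\ }\Z_{n_1}*\dots*\Z_{n_k}\to1,
\]
where $n_1,\dots,n_k$ are the multiplicities of the multiple fibers,
see~\cite{CKO,CE}. The multiplicities over $0$ and $1$ are divisible by $3$
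and~$2$, respectively. As $H_1(\pi_1)=\Z_6$, the free product is $\Z_3*\Z_2$. This
group has free commutator subgroup, hence no nontrivial perfect subgroups, and
$K\subset\ker\psi_*$. Since $\Gamma$ is Hopfian, $K=\ker\psi_*$. Thus, $K$ is
finitely generated.

By Bieri's theorem~\cite{Bieri}, a finitely presented normal subgroup of infinite
index in a finitely generated group of cohomological dimension~$2$ is free. The
group $K$ is perfect, and it is nontrivial by Theorem~\ref{th.main}. Hence it is
not free, and it cannot be finitely presented.
\qed

\end{document}
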